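\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mB}{\mathscr{B}}
\newcommand{\W}{\mathscr{WAP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand\norm[1]{\Vert #1 \Vert}

\begin{document}

\title[enArity without amenable subgroups]{Extreme non-Arens regularity without amenable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arens product, extremely non-Arens regular, Fourier algebra, Fig\`a-Talamanca Herz algebra, amenable subgroup, periodic product, martingale transform}
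\subjclass[2020]{Primary 43A15; Secondary 43A07, 43A30, 20F50, 60G46}

\begin{abstract}
The known proofs that the Fourier algebra of a discrete group is not Arens regular require an infinite amenable subgroup. We show that such a subgroup is not necessary. For every odd prime $q$, we construct a two-generator simple $q$-group $G$ whose amenable subgroups are all finite and whose Fourier algebra is extremely non-Arens regular. So are all its Fig\`a-Talamanca Herz algebras $A_p(G)$, and the closures of its Fourier algebra in the multiplier and completely bounded multiplier norms.

The proof rests on a criterion in which a martingale inequality replaces weak sequential completeness. The criterion also removes that hypothesis from theorems of Forrest and of Filali and Galindo: for every $1<p<\infty$ and every infinite amenable locally compact group $G$, the algebra $A_p(G)$ is non-Arens regular, and extremely so when $G$ is second countable.
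\end{abstract}
\maketitle

\section{Introduction}

The second dual of a Banach algebra $\mA$ carries two natural multiplications, both introduced by Arens \cite{arens}, and $\mA$ is called \emph{Arens regular} when they agree. By a theorem of Pym \cite{pym}, this happens exactly when every element of $\mA^*$ belongs to the space $\W(\mA)$ of weakly almost periodic functionals. At the opposite end are Granirer's \emph{extremely non-Arens regular} (enAr) algebras \cite{granirer}, for which $\mA^*/\W(\mA)$ is as large as $\mA^*$.

For group algebras there is nothing in between. If $G$ is an infinite locally compact group, then $L^1(G)$ is non-Arens regular by Young's theorem \cite{young}, and enAr by a theorem of Filali and Galindo \cite{FG0}. The Fourier algebra $A(G)$ has been harder to understand. Lau and Wong \cite{lau-wong} proved that it is non-Arens regular when $G$ is infinite and amenable. Forrest \cite{forrest91} then showed that Arens regularity of $A(G)$ forces $G$ to be discrete and all its amenable subgroups to be finite. In many of the cases covered by Forrest's theorem, $A(G)$ was later found to be enAr, see \cite{granirer,hu,FG,FG2}.

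This leaves the infinite discrete groups without infinite amenable subgroups. They are non-amenable torsion groups, the best known being the Tarski monsters and the free Burnside groups of large odd exponent. To our knowledge, no group in this class has been shown to have a non-Arens regular Fourier algebra; see \cite{FST} and \cite[Section 5]{lau-ulger} for recent accounts. There is a structural reason for this. Filali and Galindo \cite{FG}, building on work of \"Ulger \cite{ulger}, traced most known instances of irregularity to bounded approximate identities (bai's) and to nets converging to invariance (TI-nets). We check in Section \ref{sec:with} that, for a group in this class, neither can be found in a non-trivial way inside $A(G)$.

Our main result, Theorem \ref{main}, is that \emph{there are two-generator simple groups without infinite amenable subgroups whose Fourier algebras are enAr}. Forrest's necessary condition for Arens regularity is therefore not sufficient. For the same groups, the Fig\`a-Talamanca Herz algebra $A_p(G)$ is enAr for every $1<p<\infty$, and so are the algebras $A_{cb}(G)$ and $A_M(G)$ studied in \cite{FST}. We do not decide whether some other infinite group has an Arens regular Fourier algebra.

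The analytic half of the proof is in Section \ref{sec:criterion}. In place of an amenable subgroup we use a sequence $(s_j)$ in $G$ such that any finitely many of its terms share an almost invariant finite set. The error is allowed to stay positive for each fixed $s_j$, and only has to tend to zero with $j$. Theorem \ref{criterion} produces from such a sequence a copy of $\ell^\infty$ in $A_p(G)^*/\W(A_p(G))$. As in \cite{FG}, the functionals are detected by a triangular pattern of values on products. Their boundedness, however, does not come from an $\ell^1$-base obtained through weak sequential completeness. It comes from Rota's dilation \cite{rota} and the martingale inequality of Paley and Burkholder, a combination familiar from Stein's Littlewood--Paley theory \cite{stein}.

The criterion is already useful for amenable groups when $p\neq2$. In the discrete case, non-Arens regularity of $A_p(G)$ was proved in \cite{forrest91} for infinite amenable groups under the assumption that $A_p(G)$ is weakly sequentially complete, and in \cite{forrest93} for groups with an infinite Abelian subgroup. Extreme non-Arens regularity was obtained in \cite[Theorem 5.7]{FG}, again assuming weak sequential completeness, and the validity of that assumption was left open there. Theorem \ref{amenable} shows that it can be dropped.

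The groups are constructed in Section \ref{sec:without} as increasing unions of twisted wreath products. The almost invariant sets are the usual F\o lner sets of lamplighter groups. That non-amenable groups can imitate amenable ones on large finite sets is known from the work of Osin \cite{osin} and of Arzhantseva et al.\ \cite{ABLRSV}. Our difficulty is to do this infinitely many times without creating an infinite locally finite subgroup. We overcome it by letting each stage permute the factors of the next one through a finite quotient that kills every element of prime order. These elements then act inside each factor, where Adian's periodic products prevent them from normalizing a non-trivial finite subgroup.

\section{Preliminaries and definitions}

Let $\mA$ be a Banach algebra. We shall use $\W(\mA)$ only through the double limit criterion \cite{pym}: a functional $f\in\mA^*$ is weakly almost periodic if and only if
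\begin{equation}\label{double}
\lim_i\lim_l f(a_ib_l)=\lim_l\lim_i f(a_ib_l)
\end{equation}
for all bounded sequences $(a_i)$ and $(b_l)$ in $\mA$ for which both sides exist. These functionals form a closed subspace of $\mA^*$.

\begin{definition}[Granirer \cite{granirer}]
The algebra $\mA$ is \emph{enAr} if some closed subspace of $\mA^*/\W(\mA)$ admits a bounded linear map onto $\mA^*$.
\end{definition}

Unless stated otherwise, $G$ is a discrete group with identity $e$, and $1<p<\infty$ has conjugate exponent $p'$. We write $\langle \xi,\eta\rangle=\sum_{x\in G}\xi(x)\eta(x)$ and $\lambda(g)\xi(x)=\xi(g^{-1}x)$. The algebra $A_p(G)$ consists of the functions
\[
u(g)=\sum_{i=1}^\infty\langle\lambda(g)\xi_i,\eta_i\rangle\quad\text{with}\quad\sum_{i=1}^\infty\norm{\xi_i}_p\norm{\eta_i}_{p'}<\infty,
\]
and $\norm{u}_{A_p}$ is the infimum of the latter sums. For locally compact groups the definition is the same, with Haar measure in place of counting measure. Herz \cite{herz} proved that $A_p(G)$ is a Banach algebra under pointwise multiplication, and $A_2(G)=A(G)$.

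The space $c_{00}(G)$ of finitely supported functions is dense in $A_p(G)$. If $\mu\in c_{00}(G)$ and $\lambda(\mu)=\sum_g\mu(g)\lambda(g)$, the definition gives
\begin{equation}\label{duality}
|\langle\mu,u\rangle|\le\norm{\lambda(\mu)}_{\ell^p\to\ell^p}\norm{u}_{A_p}\qquad(u\in A_p(G)).
\end{equation}

The next definition allows several algebras to be treated at once.

\begin{definition}
An \emph{$A_p$-algebra on $G$} is a Banach algebra $\mA$ of functions on $G$, with pointwise operations, that contains $A_p(G)$ as a dense ideal and satisfies
\[
\norm{u}_{\mA}\le\norm{u}_{A_p}\quad\text{and}\quad\norm{uv}_{A_p}\le\norm{u}_{A_p}\norm{v}_{\mA}\qquad(u\in A_p(G),\ v\in\mA).
\]
\end{definition}

The main example is $A_p(G)$ itself. The closures $A_M(G)$ and $A_{cb}(G)$ of $A(G)$ in the multiplier norm and in the completely bounded multiplier norm are $A_2$-algebras. In every $A_p$-algebra, $c_{00}(G)$ is dense.

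\begin{lemma}\label{size}
Let $\mA$ be an $A_p$-algebra on $G$, and suppose that $\mA^*/\W(\mA)$ contains an isomorphic copy of $\ell^\infty$. If $G$ is countable, this quotient contains an isomorphic copy of $\mA^*$. If $|G|\le\mathfrak c$, the cardinality of the continuum, then $\mA$ is enAr.
\end{lemma}

\begin{proof}
If $G$ is countable, then $\mA$ is separable and $\mA^*$ embeds isometrically in $\ell^\infty$.

In general, $\eta(g)=\langle\lambda(g)\delta_e,\eta\rangle$ shows that $\norm{\eta}_{\mA}\le\norm{\eta}_{p'}$ for $\eta\in c_{00}(G)$. Hence $f\mapsto(f(\delta_g))_{g\in G}$ is an injection of $\mA^*$ into $\ell^p(G)$. When $|G|\le\mathfrak c$, it follows that $|\mA^*|\le\mathfrak c$, so $\mA^*$ is a quotient of $\ell^1(\mathfrak c)$. It remains to recall that $\ell^\infty$ contains a copy of $\ell^1(\mathfrak c)$.
\end{proof}

We shall also need the martingale inequality of Paley \cite{paley} and Burkholder \cite{burkholder}, in the following form.

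\begin{theorem}[Paley, Burkholder]\label{paley}
Give $\Omega=\{0,1\}^r$ the uniform probability measure, and let $E_j$, $0\le j\le r$, be the operator that averages over the first $j$ coordinates. There is a constant $C_p$, depending only on $p$, such that for all scalars $d_0,\dots,d_{r-1}$,
\[
\Bigl\|\sum_{j=0}^{r-1}d_j(E_j-E_{j+1})\Bigr\|_{L^p(\Omega)\to L^p(\Omega)}\le C_p\max_j|d_j|.
\]
\end{theorem}

\section{Martingales and weakly almost periodic functionals}\label{sec:criterion}

We begin with the notion that will stand in for an infinite amenable subgroup.

\begin{definition}\label{aa}
A sequence $(s_j)_{j\ge1}$ of distinct elements of $G$ is \emph{asymptotically amenable} if there are numbers $\varepsilon_j\to0$ and non-empty finite sets $X_n\subseteq G$ such that
\[
|s_jX_n\setminus X_n|\le\varepsilon_j|X_n|\quad\text{whenever}\quad j\le n.
\]
\end{definition}

The property passes to subsequences. Since $\varepsilon_j$ does not improve as $n$ grows, the definition does not ask any subgroup to be amenable.

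Given elements $s_1,s_2,\dots$ of $G$ and a string $\omega$ of zeros and ones, put $w_j(\omega)=s_1^{\omega_1}\cdots s_j^{\omega_j}$. We associate to these elements the probability measures
\begin{equation}\label{mu}
\mu_0=\delta_e,\qquad\mu_j=4^{-j}\sum_{\omega,\omega'\in\{0,1\}^j}\delta_{w_j(\omega)w_j(\omega')^{-1}}\quad(j\ge1).
\end{equation}
The following lemma is an instance of Rota's dilation \cite{rota}. It needs no commutativity and no amenability.

\begin{lemma}\label{rota}
For all $s_1,\dots,s_r\in G$ and all scalars $d_0,\dots,d_{r-1}$,
\[
\Bigl\|\sum_{j=0}^{r-1}d_j\lambda(\mu_j-\mu_{j+1})\Bigr\|_{\ell^p\to\ell^p}\le C_p\max_j|d_j|.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ and $E_j$ be as in Theorem \ref{paley}. For a function $\xi$ on $G$, define
\[
J\xi(y,\omega)=\xi(w_r(\omega)y)\qquad(y\in G,\ \omega\in\Omega).
\]
Then $J$ is an isometry of $\ell^p(G)$ into $L^p(G\times\Omega)$, and likewise for $p'$. Let $E_j$ act on the second variable, and put $t(\omega)=s_{j+1}^{\omega_{j+1}}\cdots s_r^{\omega_r}$. For $\xi\in\ell^p(G)$ and $\eta\in\ell^{p'}(G)$, the substitution $x=w_j(\omega)t(\omega)y$ gives
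\begin{align*}
\int_{G\times\Omega}(E_jJ\xi)\,J\eta
&=4^{-r}\sum_{\omega,\omega'\in\Omega}\ \sum_{y\in G}\xi\bigl(w_j(\omega')t(\omega)y\bigr)\,\eta\bigl(w_j(\omega)t(\omega)y\bigr)\\
&=4^{-r}\sum_{\omega,\omega'\in\Omega}\ \sum_{x\in G}\xi\bigl(w_j(\omega')w_j(\omega)^{-1}x\bigr)\,\eta(x)
=\langle\lambda(\mu_j)\xi,\eta\rangle.
\end{align*}
The lemma follows from H\"older's inequality and Theorem \ref{paley}, applied for each fixed $y$.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be a discrete group that contains an asymptotically amenable sequence, and let $\mA$ be an $A_p$-algebra on $G$.
\begin{enumerate}
\item The space $\mA^*/\W(\mA)$ contains an isomorphic copy of $\ell^\infty$.
\item Consequently, $\mA$ is not Arens regular.
\item If $|G|\le\mathfrak c$, then $\mA$ is enAr. If $G$ is countable, then $\mA^*/\W(\mA)$ contains an isomorphic copy of $\mA^*$.
\end{enumerate}
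\end{theorem}

\begin{proof}
By Lemma \ref{size}, only Statement (i) needs proof. Let $s_j$, $\varepsilon_j$ and $X_n$ be as in Definition \ref{aa}, and write $W_j=\{w_j(\omega):\omega\in\{0,1\}^j\}$. Passing to a subsequence, chosen one term at a time, we may assume that
\[
\sum_j\varepsilon_j\le\frac1{12},\qquad s_1\neq e,\qquad s_{j+1}\notin W_j^{-1}W_j.
\]
Then $|W_j|=2^j$. Hence the measures \eqref{mu}, which are supported in $W_jW_j^{-1}$, satisfy
\begin{equation}\label{small}
0\le\mu_j(g)\le2^{-j}\qquad(g\in G).
\end{equation}

Consider the finitely supported functions
\[
u_n(g)=\frac{|gX_n\cap X_n|}{|X_n|}=\frac{\langle\lambda(g)1_{X_n},1_{X_n}\rangle}{|X_n|}.
\]
They satisfy $0\le u_n\le1$ and $\norm{u_n}_{A_p}\le1$. Their supports lie in a countable set, so some subsequence, which we denote by $(u'_n)$, converges pointwise to a function $\varphi\colon G\to[0,1]$. If $v\in c_{00}(G)$, then $u'_nv\to\varphi v$ in a finite-dimensional space, and therefore
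\begin{equation}\label{mult}
\norm{\varphi v}_{\mA}\le\norm{\varphi v}_{A_p}\le\norm{v}_{\mA}\qquad(v\in c_{00}(G)).
\end{equation}

The function $1-u_n(g)=|gX_n\mathbin{\triangle}X_n|/(2|X_n|)$ is subadditive and invariant under inversion, and so is $1-\varphi$. Since $1-\varphi(s_j)\le\varepsilon_j$, we have $\varphi\ge5/6$ on every $W_jW_j^{-1}$. Thus $\langle\mu_j,\varphi^3\rangle\in[1/2,1]$ for all $j$. Fix a cluster point $\alpha\geq1/2$ of these numbers.
\smallskip

\textbf{Claim 1:} \emph{There are subsequences $(\nu_k)_{k\ge1}$ of $(\mu_j)_{j\ge1}$ and $(v_i)_{i\ge1}$ of $(u'_n)$ such that the numbers $\alpha_k=\langle\nu_k,\varphi^3\rangle$ satisfy $|\alpha_k-\alpha|\le2^{-k}$ and}
\begin{equation}\label{triangle}
\bigl|\langle\nu_k,\varphi^2v_i\rangle-b_{ki}\bigr|\le2^{-k-i},\quad\text{\emph{where}}\quad
b_{ki}=\begin{cases}\alpha_k,&k\le i,\\0,&k>i.\end{cases}
\end{equation}

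We choose $\nu_1,v_1,\nu_2,v_2,\dots$ in this order. When $\nu_k$ is to be chosen, the finitely supported functions $v_1,\dots,v_{k-1}$ are known, and \eqref{small} gives $\lim_j\langle\mu_j,\varphi^2v_i\rangle=0$ for $i<k$. We can therefore meet the conditions with $i<k$ together with $|\alpha_k-\alpha|\le2^{-k}$. When $v_i$ is to be chosen, the finitely supported measures $\nu_1,\dots,\nu_i$ are known, and $\lim_n\langle\nu_k,\varphi^2u'_n\rangle=\alpha_k$ for $k\le i$. This proves the claim.
\smallskip

\textbf{Claim 2:} \emph{For each $\bc=(c_k)\in\ell^\infty$, the formula
\[
F_\bc(v)=\sum_{k=1}^\infty c_k\langle\nu_k-\nu_{k+1},\varphi v\rangle\qquad(v\in c_{00}(G))
\]
defines an element of $\mA^*$ with $\norm{F_\bc}\le C_p\norm{\bc}_\infty$.}

The series converges absolutely by \eqref{small}. The differences $\nu_k-\nu_{k+1}$ are sums of the $\mu_j-\mu_{j+1}$ over disjoint intervals of indices. By Lemma \ref{rota}, \eqref{duality} and \eqref{mult}, every partial sum is thus bounded in modulus by
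\[
C_p\norm{\bc}_\infty\norm{\varphi v}_{A_p}\le C_p\norm{\bc}_\infty\norm{v}_{\mA}.
\]
The claim follows because $c_{00}(G)$ is dense in $\mA$.
\smallskip

\textbf{Claim 3:} \emph{If $\bc\in\ell^\infty$ and $f\in\W(\mA)$, then $(F_\bc-f)(\varphi v_i)-\alpha c_i$ converges as $i\to\infty$.}

By \eqref{triangle}, the number $F_\bc(\varphi v_i)$ differs by at most $2^{1-i}\norm{\bc}_\infty$ from
\[
\sum_{k=1}^\infty c_k(b_{ki}-b_{k+1,i})=\sum_{k<i}c_k(\alpha_k-\alpha_{k+1})+c_i\alpha_i.
\]
Since $\sum_k|\alpha_k-\alpha_{k+1}|<\infty$ and $\alpha_i\to\alpha$, the sequence $F_\bc(\varphi v_i)-\alpha c_i$ converges.

It remains to see that the bounded sequence $f(\varphi v_i)$ has only one cluster point. Let $(a_i)$ and $(a'_l)$ be subsequences of $(v_i)$ such that $f(\varphi a_i)$ and $f(\varphi a'_l)$ converge. As these functions have finite supports, $\lim_la_ia'_l=\varphi a_i$ and $\lim_ia_ia'_l=\varphi a'_l$ in norm. So \eqref{double} gives $\lim_if(\varphi a_i)=\lim_lf(\varphi a'_l)$, and Claim 3 is proved.
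\smallskip

Now partition $\N$ into infinite sets $I_m^+$ and $I_m^-$, $m\in\N$. For $\bz=(z_m)\in\ell^\infty$, let $\bc(\bz)$ be the sequence equal to $z_m$ on $I_m^+$ and to $-z_m$ on $I_m^-$. Take $f\in\W(\mA)$, and let $\gamma$ be the limit in Claim 3 for $\bc(\bz)$ and $f$. We have $\norm{\varphi v_i}_{\mA}\le1$ by \eqref{mult}. Letting $i\to\infty$ in $I_m^+$ and in $I_m^-$, we obtain
\[
|\gamma\pm\alpha z_m|\le\norm{F_{\bc(\bz)}-f},
\]
and hence $\alpha|z_m|\le\norm{F_{\bc(\bz)}-f}$ for every $m$. Together with Claim 2, this yields
\[
\tfrac12\norm{\bz}_\infty\le\bigl\|F_{\bc(\bz)}+\W(\mA)\bigr\|\le C_p\norm{\bz}_\infty.
\]
The linear map $\bz\mapsto F_{\bc(\bz)}+\W(\mA)$ is the required embedding.
\end{proof}

\section{Groups with infinite amenable subgroups}\label{sec:with}

The next theorem appears in \cite[Theorem 5.7]{FG} with the additional hypothesis that $A_p(H)$ is weakly sequentially complete, which is automatic for $p=2$. When $H$ has an infinite Abelian subgroup, Statement (ii) goes back to Forrest \cite{forrest93}.

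\begin{theorem}\label{amenable}
Let $1<p<\infty$, and suppose that the locally compact group $G$ has an open subgroup $H$ that is infinite and amenable.
\begin{enumerate}
\item There is a bounded linear map of $A_p(G)^*/\W(A_p(G))$ onto $\ell^\infty$.
\item Consequently, $A_p(G)$ is not Arens regular.
\item If $G$ is second countable, or discrete with $|G|\le\mathfrak c$, then $A_p(G)$ is enAr.
\end{enumerate}
\end{theorem}

\begin{proof}
For non-discrete groups this is \cite[Theorem 5.6]{FG}. If $G$ is discrete, take any sequence $(s_j)$ of distinct elements of $H$. F\o lner's condition provides non-empty finite sets $X_n\subseteq H$ with $|s_jX_n\setminus X_n|\le|X_n|/n$ for $j\le n$. So $(s_j)$ is asymptotically amenable, with $\varepsilon_j=1/j$, and Theorem \ref{criterion} applies. For Statement (i), note that $\ell^\infty$ is injective, so each of its copies is complemented.
\end{proof}

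\begin{corollary}
Let $G$ be an amenable locally compact group and $1<p<\infty$. Then $A_p(G)$ is Arens regular if and only if $G$ is finite.
\end{corollary}

The theorems of \"Ulger \cite{ulger} and of Filali and Galindo \cite[Theorem 4.4]{FG} apply to $A(G)$ as soon as it has a non-unital closed subalgebra with a bai. We now check that they cannot reach beyond the groups of Theorem \ref{amenable}. Ideals with a bai are treated in \cite{FST}.

Recall that the reduced Fourier--Stieltjes algebra $B_r(G)$ consists of the pointwise limits of bounded nets in $A(G)$. It is a closed translation invariant subspace of $B(G)$, and it contains the constant $1$ if and only if $G$ is amenable.

\begin{proposition}\label{nobai}
If $G$ is discrete and $A(G)$ has an infinite-dimensional closed subalgebra $\mB$ with a bai, then $G$ has an infinite amenable subgroup.
\end{proposition}

\begin{proof}
The set $E$ of points at which some element of $\mB$ does not vanish is infinite. The bai converges pointwise to $1_E$, so $1_E\in B_r(G)$. By Host's idempotent theorem \cite{host}, $E$ belongs to the ring of sets generated by the cosets of subgroups of $G$. It is therefore a finite union of sets of the form
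\[
a\bigl(H\setminus(h_1H_1\cup\dots\cup h_mH_m)\bigr),
\]
where $H$ is a subgroup of $G$, $h_i\in H$, and each $H_i$ is a subgroup of infinite index in $H$. Choose one of these sets with $H$ infinite, and define $v\in B_r(H)$ by $v(h)=1_E(ah)$.

The invariant mean on $B(H)$ vanishes at each $1_{h_iH_i}$, so its value at $v$ is $1$. By the mean ergodic theorem, the constant $1$ is then a norm limit of convex combinations of translates of $v$. Hence $1\in B_r(H)$, and $H$ is amenable.
\end{proof}

\begin{remark}\label{noTI}
The other tool of \cite{FG}, a weak TI-net forming an infinite $\ell^1$-base, is not available in $A(G)$ for any discrete $G$. Indeed, let $(a_\iota)$ be a bounded net with $\lim_\iota\norm{a_\iota a-a_\iota}=0$ for some $a\in A(G)$. Multiplication by $a$ is compact, since $a$ is a limit of finitely supported functions. So $(a_\iota)$ has a norm convergent subnet, whereas the members of an $\ell^1$-base are uniformly separated.
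\end{remark}

\section{Groups without infinite amenable subgroups}\label{sec:without}

Fix an odd prime $q$. A \emph{$q$-group} is a group in which the order of every element is a power of $q$. Our aim is to place an asymptotically amenable sequence in a $q$-group whose amenable subgroups are all finite.

\subsection{Periodic products}
Let $n\ge1003$ be odd, and let $P_1$ and $P_2$ be groups of exponent dividing $n$. We denote by $P_1*_nP_2$ the quotient of the free product $P_1*P_2$ by the subgroup generated by all $n$-th powers. The two natural retractions of $P_1*P_2$ onto its factors pass to this quotient, so it contains $P_1$ and $P_2$ as retracts.

This group is the \emph{$n$-periodic product} of Adian \cite{adian76}. Indeed, the latter is obtained from $P_1*P_2$ by imposing relations of the form $w^n=e$, and it satisfies the law $x^n=e$ when the factors do. We need the following two facts.

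\begin{theorem}\label{AA}
Let $n$, $P_1$ and $P_2$ be as above.
\begin{enumerate}
\item \textup{(Adian and Atabekyan \cite{AA})} If a non-cyclic subgroup of $P_1*_nP_2$ is not conjugate to a subgroup of $P_1$ or of $P_2$, then it contains a copy of the free Burnside group $B(2,n)$.
\item \textup{(Adian \cite{adian82})} The group $B(2,n)$ is not amenable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{block}
Let $N$ be a $q$-group of finite exponent and $C$ a non-trivial finite cyclic $q$-group. There are a $q$-group $D\supseteq C$ of finite exponent, an action $(h,d)\mapsto h\cdot d$ of $N$ on $D$ by automorphisms, and a homomorphism $\chi\colon D\to C$ such that:
\begin{enumerate}
\item $\chi$ is the identity on $C$, and $\chi(h\cdot d)=\chi(d)$ for all $h\in N$ and $d\in D$;
\item every amenable subgroup of $D$ is finite;
\item if $b\in N$ has order $q$, then no non-trivial finite subgroup of $D$ is invariant under $b$.
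\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is trivial, take $D=C$. Otherwise, let $n\ge1003$ be a power of $q$ divisible by $|C|$ and by the exponent of $N$, and put $M=C*_nN$. Let $D$ be the kernel of the retraction $M\to N$, with $N$ acting by conjugation, and let $\chi$ be the restriction to $D$ of the retraction $M\to C$. Statement (i) is clear.

By Theorem \ref{AA}, an amenable subgroup of $M$ is cyclic or conjugate to a subgroup of $N$. The normal subgroup $D$ meets every conjugate of $N$ trivially. So an amenable subgroup of $M$ that meets $D$ non-trivially is cyclic, and hence finite. This proves (ii).

Suppose that $b\in N$ has order $q$ and normalizes a non-trivial finite subgroup $A$ of $D$. Then $A\langle b\rangle$ is finite and meets $D$ non-trivially, so it is cyclic. But it has two different subgroups of order $q$, namely $\langle b\rangle$ and a subgroup of $A$. This contradiction proves (iii).
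\end{proof}

\subsection{The inductive step}

\begin{definition}
A triple $(G,N,X)$ is \emph{admissible} when:
\begin{enumerate}
\item $G$ is a $q$-group of finite exponent whose amenable subgroups are all finite;
\item $N$ is a normal subgroup of finite index in $G$ that contains every element of order $q$;
\item $X$ is a non-empty subset of $G$ whose elements lie in distinct cosets of $N$.
\end{enumerate}
\end{definition}

The simplest non-trivial example is $G=\Z/\ell^2\Z$, $N=\ell G$ and $X=\{0,1,\dots,\ell-1\}$, where $\ell>1$ is a power of $q$. Here $X$ is almost invariant under the generator when $\ell$ is large, and yet it survives in a quotient that kills all elements of order $q$. The next proposition adds one more such generator to an arbitrary admissible triple.

\begin{proposition}\label{step}
Let $(G,N,X)$ be admissible and let $\ell>1$ be a power of $q$. There are an admissible triple $(G^+,N^+,X^+)$, with $G^+$ a semidirect product $K\rtimes G$, and an element $s\in K\setminus\{e\}$ such that:
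\begin{enumerate}
\item $|gX^+\setminus X^+|/|X^+|=|gX\setminus X|/|X|$ for every $g\in G$;
\item $|sX^+\setminus X^+|/|X^+|=1/\ell$;
\item no element of order $q$ in $G$ normalizes a non-trivial finite subgroup of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C=\langle c\rangle$ be cyclic of order $\ell^2$, and apply Lemma \ref{block} to $N$ and $C$ to obtain $D$ and $\chi$. Consider the group
\[
K=\bigl\{f\colon G\to D\ :\ f(xh)=h^{-1}\cdot f(x)\text{ for all }x\in G,\ h\in N\bigr\},
\]
with pointwise multiplication. Restriction to a transversal of $N$ identifies $K$ with a direct product of $[G:N]$ copies of $D$. The group $G$ acts on $K$ by left translation, and we put $G^+=K\rtimes G$, so that
\[
(gfg^{-1})(x)=f(g^{-1}x)\qquad(g,x\in G,\ f\in K).
\]
Clearly $G^+$ is a $q$-group of finite exponent. If $L\le G^+$ is amenable, then $L$ has finite image in $G$, and $L\cap K$ has finite image in each of the finitely many copies of $D$. Hence $L$ is finite.

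Define $s\in K$ by $s(h)=h^{-1}\cdot c$ for $h\in N$, and $s(y)=e$ for $y\notin N$. For $x\in X$, the element $s_x=x^{-1}sx$ has order $\ell^2$, is supported on the coset $x^{-1}N$, and satisfies $s_x(x^{-1})=c$. These cosets are pairwise distinct. So the $s_x$ commute, and they generate the direct product of the cyclic groups $\langle s_x\rangle$. Put
\[
\Phi=\Bigl\{\prod_{x\in X}s_x^{k_x}\ :\ 0\le k_x<\ell\Bigr\}\quad\text{and}\quad X^+=X\Phi.
\]

\textbf{Claim 1:} \emph{Statements \textup{(i)} and \textup{(ii)} hold.}

Each element of $G^+$ is written in a unique way as $gf$ with $g\in G$ and $f\in K$. Hence $|X^+|=|X||\Phi|$ and $gX^+\setminus X^+=(gX\setminus X)\Phi$ for $g\in G$, which gives (i). Next, $sx\Phi=xs_x\Phi$ for $x\in X$, so
\[
sX^+\setminus X^+=\bigcup_{x\in X}x\,(s_x\Phi\setminus\Phi).
\]
The set $s_x\Phi\setminus\Phi$ consists of the products with $k_x=\ell$ and $0\le k_y<\ell$ for $y\neq x$. It has $|\Phi|/\ell$ elements, which gives (ii).
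\smallskip

\textbf{Claim 2:} \emph{Statement \textup{(iii)} holds.}

Let $b\in G$ have order $q$ and normalize a finite subgroup $A$ of $K$. Fix $x\in G$. The element $b_x=x^{-1}bx$ has order $q$, so it belongs to $N$. For $f\in K$ we thus have
\[
(bfb^{-1})(x)=f(b^{-1}x)=f(xb_x^{-1})=b_x\cdot f(x).
\]
It follows that $\{f(x):f\in A\}$ is a finite subgroup of $D$ invariant under $b_x$. By Lemma \ref{block}(iii) it is trivial. As $x$ was arbitrary, $A$ is trivial.
\smallskip

It remains to define $N^+$. Let $Q=G/N$. By Lemma \ref{block}(i), for each $f\in K$ the function $\chi\circ f$ is constant on the cosets of $N$. We therefore have a homomorphism into a finite wreath product,
\[
\theta\colon G^+\to C^Q\rtimes Q,\qquad\theta(fg)=(\chi\circ f,\ gN).
\]
Let $Z=\langle c^\ell\rangle$. The subgroup $Z^Q$ is normal in $C^Q\rtimes Q$, so $N^+=\theta^{-1}(Z^Q)$ is a normal subgroup of finite index in $G^+$.
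\smallskip

\textbf{Claim 3:} \emph{The triple $(G^+,N^+,X^+)$ is admissible.}

Let $t\in G^+$ have order $q$. Its image in $G$ has order $1$ or $q$, and so lies in $N$. Hence $\theta(t)\in C^Q$. Since $\theta(t)^q=e$, all the coordinates of $\theta(t)$ lie in $\langle c^{\ell^2/q}\rangle$, which is contained in $Z$ because $q$ divides $\ell$. Thus $t\in N^+$.

Finally, let $x,x'\in X$, let $\phi=\prod_ys_y^{k_y}$ and $\phi'=\prod_ys_y^{k'_y}$ belong to $\Phi$, and suppose that $x\phi N^+=x'\phi'N^+$. Projecting to $Q$ gives $xN=x'N$, so $x=x'$ and $\phi^{-1}\phi'\in N^+$. For $y\in X$, the coordinate of $\theta(\phi^{-1}\phi')$ at $y^{-1}N$ is $c^{k'_y-k_y}$. It lies in $Z$ and $|k'_y-k_y|<\ell$, so $k'_y=k_y$. The elements of $X^+$ therefore lie in distinct cosets of $N^+$, and the proof is finished.
\end{proof}

\subsection{The groups and their algebras}

\begin{theorem}\label{tower}
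There is a countable $q$-group $\Gamma$ that contains an asymptotically amenable sequence and whose amenable subgroups are all finite.
\end{theorem}

\begin{proof}
Start from the admissible triple $G_0=N_0=X_0=\{e\}$. For $j\ge1$, apply Proposition \ref{step} to $(G_{j-1},N_{j-1},X_{j-1})$ with $\ell=q^j$. This gives an admissible triple $(G_j,N_j,X_j)$, with $G_j=K_j\rtimes G_{j-1}$, and an element $s_j\in K_j\setminus\{e\}$. The construction preserves countability, so $\Gamma=\bigcup_jG_j$ is a countable $q$-group.

The elements $s_j\in G_j\setminus G_{j-1}$ are distinct. By Statements (i) and (ii) of Proposition \ref{step},
\[
|s_jX_n\setminus X_n|=q^{-j}|X_n|\quad\text{whenever}\quad j\le n.
\]
So $(s_j)$ is asymptotically amenable.

The projections $G_{j+1}\to G_j$ combine into retractions $\rho_j\colon\Gamma\to G_j$. They satisfy $\rho_j\circ\rho_{j+1}=\rho_j$, and the kernel of $\rho_j$ on $G_{j+1}$ is $K_{j+1}$.

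Let $L$ be a non-trivial amenable subgroup of $\Gamma$. Choose $b\in L$ of order $q$, and $m$ with $b\in G_m$. For $j\ge m$, the group $\rho_{j+1}(L)$ is an amenable subgroup of $G_{j+1}$, so it is finite, and it contains $b$. Therefore $\rho_{j+1}(L)\cap K_{j+1}$ is a finite subgroup of $K_{j+1}$ normalized by $b\in G_j$. By Proposition \ref{step}(iii), it is trivial. In other words,
\[
t\in L\ \text{ and }\ \rho_j(t)=e\quad\Longrightarrow\quad\rho_{j+1}(t)=e\qquad(j\ge m).
\]
Since $\rho_j(t)=t$ for large $j$, it follows that $\rho_m$ is injective on $L$. So $L$ is isomorphic to an amenable subgroup of $G_m$, and is finite.
\end{proof}

To pass to finitely generated simple groups we use Obraztsov's embedding theorem \cite{obraztsov}, see also \cite[Theorem 35.1]{olshanskii}.

\begin{theorem}[Obraztsov]\label{obraztsov}
Let $H_1$ and $H_2$ be non-trivial, finite or countable groups without elements of order $2$, and let $n$ be a sufficiently large odd number. Then $H_1$ and $H_2$ embed in a two-generator simple group in which every proper subgroup is either cyclic of order dividing $n$ or conjugate to a subgroup of $H_1$ or $H_2$.
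\end{theorem}

\begin{theorem}\label{main}
For every odd prime $q$, there is a two-generator simple $q$-group $G$ whose amenable subgroups are all finite and which has the following properties, for every $1<p<\infty$ and every $A_p$-algebra $\mA$ on $G$.
\begin{enumerate}
\item The space $\mA^*/\W(\mA)$ contains isomorphic copies of $\ell^\infty$ and of $\mA^*$.
\item Consequently, $\mA$ is not Arens regular.
\item The algebras $A(G)$, $A_p(G)$, $A_{cb}(G)$ and $A_M(G)$ are all enAr.
\end{enumerate}
Moreover, $G$ can be chosen to contain any given countable $q$-group without infinite amenable subgroups.
\end{theorem}

\begin{proof}
Let $H_1=\Gamma$ be the group of Theorem \ref{tower}. Let $H_2$ be the given group, which we may take to be non-trivial; for instance, $H_2=\Z/q\Z$. Apply Theorem \ref{obraztsov}, with $n$ a large power of $q$, to obtain $G$.

The group $\Gamma$ is infinite, so it is not amenable, and neither is $G$. Every amenable subgroup of $G$ is thus proper. It is then either cyclic of order dividing $n$ or isomorphic to an amenable subgroup of $H_1$ or $H_2$, and in each case it is a finite $q$-group. Applied to cyclic subgroups, this also shows that $G$ is a $q$-group.

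The asymptotically amenable sequence of $\Gamma$ remains so in $G$, with the same sets $X_n$. Statements (i)--(iii) now follow from Theorem \ref{criterion}.
\end{proof}

\begin{remark}
The function $\varphi$ in the proof of Theorem \ref{criterion} is a positive definite element of $B_r(G)$ that does not vanish at infinity. A group without infinite amenable subgroups can therefore have a non-mixing unitary representation weakly contained in its regular representation. In particular $\varphi^2\notin A(G)$, which should be compared with the condition $B_r(G)B_r(G)\subseteq A(G)$ related to Arens regularity in \cite[Section 5]{lau-ulger}.

Our groups have unbounded exponent and infinite proper subgroups. We do not know whether the Fourier algebra of a group without infinite amenable subgroups can be non-Arens regular when the exponent is finite, or when all proper subgroups are finite.
\end{remark}

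Combining Theorem \ref{main} with Proposition \ref{nobai} and Remark \ref{noTI}, we see that bai's and TI-nets do not account for all the irregularity of Fourier algebras.

\begin{corollary}
There is a finitely generated group $G$ such that $A(G)$ is enAr, although it has no infinite-dimensional closed subalgebra with a bai and no weak TI-net forming an infinite $\ell^1$-base.
\end{corollary}

\end{document}
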